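\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\eps}{\varepsilon}

\title{An elementary construction of volume filling embeddings of ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buse and Hind proved that a $6$--dimensional symplectic ellipsoid fully fills
a ball once the ratio of its largest axis to its smallest is big enough. We
give a short proof which uses only explicit maps and Moser's argument. It
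needs no pseudoholomorphic curves, no gauge theory and no embedding theorem
from dimension $4$, and it lowers the required ratio from more than $10^{50}$
to $48$. The same construction shows that for $n\ge3$ the ellipsoid
$E(1,\dots,1,b)\subset\C^n$ fully fills a ball for every real $b\ge 2^n$, and
so it also gives packing stability for balls with the optimal bound.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

For positive numbers $a_1,\dots,a_n$, consider the open ellipsoid
\[
 E(a_1,\dots,a_n)=\Bigl\{z\in\C^n \Bigm| \sum_{i=1}^n\frac{\pi|z_i|^2}{a_i}<1\Bigr\}
\]
with the standard symplectic form, and let $B^{2n}(c)=E(c,\dots,c)$. For
symplectic manifolds $U$, $V$ of equal dimension, $U\into V$ will mean that
every relatively compact open subset of $U$ embeds symplectically in $V$. This
relation is transitive. For ellipsoids it says that $\overline U$ embeds in
every enlargement of $V$ by a factor greater than $1$, which is the convention
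of Buse and Hind \cite{BH1}. If $U\into V$ and the volumes agree, then $U$
\emph{fully fills} $V$.

Our subject is the question of which ellipsoids fully fill a ball. In
dimension $4$ it was answered by McDuff and Schlenk \cite{MS}. The
construction of this paper gives the following sufficient condition in all
dimensions.

\begin{proposition}\label{main}
Let $n\ge2$, let $a_1\cdots a_n=1$ and let $a_1,\dots,a_{n-1}\le1$. Assume
that either
\begin{itemize}
\item[(i)] $a_1\le\frac13$, or
\item[(ii)] $n\ge3$ and $a_1,a_2\le\frac12$.
\end{itemize}
Then $E(a_1,\dots,a_n)\into B^{2n}(1)$.
\end{proposition}

In dimension $6$, case (i) leads quickly to our main result.

\begin{theorem}\label{fullfill}
If $1\le a\le b$ and $b\ge48$, then $E(1,a,b)\into B^6((ab)^{1/3})$.
\end{theorem}

This contains the main theorem of \cite{BH1}, which has the same conclusion
under the hypothesis $a^2+b^2\ge1.41\times10^{101}$. Case (ii) is not needed
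for Theorem~\ref{fullfill}. We include it because it costs only a second
choice of equations, and it yields the packing theorem of \cite{BH1} with the
best possible bound.

\begin{theorem}\label{pack}
Let $n\ge3$. Then $E(1,\dots,1,b)\into B^{2n}(b^{1/n})$ for every real
$b\ge2^n$, and $\bigsqcup_k B^{2n}(1)\into B^{2n}(k^{1/n})$ for every integer
$k\ge 2^n$.
\end{theorem}

The proof in \cite{BH1} suspends a chain of $4$--dimensional embeddings. These
come from \cite{MS}, from McDuff's reduction of ellipsoid embeddings to ball
packings \cite{M1}, and from the description of the symplectic cones of
blow-ups of $\CP^2$. Buse and Hind later found a more efficient and more
general argument \cite{BH2}, in which the $4$--dimensional embeddings come
from lattice point estimates and McDuff's proof of the Hofer conjecture
\cite{M2}. Both proofs therefore depend on inflation along pseudoholomorphic
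curves and on Taubes--Seiberg--Witten theory, as does Biran's proof of packing
stability for $\CP^2$ \cite{Bi1}. The proof below uses none of this. Its only
inputs beyond basic differential geometry are Moser's argument and the fact
that a smooth plane cubic is a torus (for case (ii), the same fact for a smooth
intersection of two quadrics in $\CP^3$).

Several of the ideas have appeared before. Biran \cite{Bi2} showed that a disk
bundle over a hyperplane section fills a projective manifold, and Opshtein
\cite{Op} found ellipsoids in such bundles. Replacing an ellipsoid by the
product of a simplex and a cube is due to Traynor \cite{Tr} and Schlenk
\cite{Sch}, and Latschev, McDuff and Schlenk \cite{LMS} used shears to obtain
full fillings. The closest work is a group of recent preprints of OpenAI. In
\cite{O2,O3}, Seshadri constants are computed by taking a triangle of
exponents whose shape varies continuously and compressing it twice to a right
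triangle. Our Lemma~\ref{simplex} is a symplectic form of that step. The proof
of Nagata's conjecture in \cite{O1} works on the normal bundle of a smooth
cubic; see the account by Tevelev \cite{Te}, and see \cite{NO} for an approach
through Newton--Okounkov bodies. Algebraic results of this kind can be
converted into ellipsoids in projective manifolds \cite{WN,Ev}, and we claim
no priority for embeddings into $\CP^n$ that can be obtained in this way.
Finally, \cite{O4} solves the ball packing problem for balls of dimension at
least $6$, and so contains the second assertion of Theorem~\ref{pack}. That
proof also uses toric models over curves of positive genus, a closed
$1$--form on a handle, and lifts of planar maps. The contribution here is a
direct construction of the ellipsoid inside the open ball, in which sliding an
annulus around a handle supplies all of the continuous parameters at once.

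\subsubsection*{Outline of the paper}
Section~\ref{sec2} contains two constructions for products of a convex set
with a torus. The first changes the shape of the convex set, and the second
embeds a family of such products in the ball. In Section~\ref{sec3} they are
combined to prove Proposition~\ref{main} and Theorem~\ref{fullfill}.
Theorem~\ref{pack} is deduced in Section~\ref{sec4}.

\section{Embedding toric domains}\label{sec2}

Let $T^n=\R^n/\Z^n$. For an open set $P\subset\R^n$ put
\[
 X(P)=\Bigl(P\times T^n,\ \sum_i dx_i\wedge d\theta_i\Bigr).
\]
A matrix $A\in GL(n,\Z)$ gives a symplectomorphism
$(x,\theta)\mapsto(Ax,(A^{T})^{-1}\theta)$ from $X(P)$ to $X(AP)$. We write
$\Delta(a_1,\dots,a_n)$ for the simplex $\{x_i>0,\ \sum x_i/a_i<1\}$. The
polar coordinates $x_i=\pi|z_i|^2$, $\theta_i=\arg(z_i)/2\pi$ identify
$X(\Delta(a_1,\dots,a_n))$ with an open subset of $E(a_1,\dots,a_n)$.

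\subsection{Shaking}

We begin with a standard planar map, compare \cite{Tr,Sch}.

\begin{lemma}\label{planar}
For all $A,\eps>0$ there is a symplectic embedding
$\sigma=(u,v)\colon B^2(A)\to(0,\infty)\times(0,1)$ with
$u(z)<\pi|z|^2+\eps$.
\end{lemma}

\begin{proof}
Use polar coordinates $(x,\theta)$ on $\C$ and let $0<\delta<A$. Choose a
smooth function $\kappa$ on $T^1$ with $\kappa(0)=0$, $\kappa'(0)=-A$ and
$\kappa'\le\delta$. Choose a cutoff $\chi(x)\in[0,1]$ which vanishes near $0$
and equals $1$ for $x\ge\delta$. The vector field
$\chi\kappa'\,\partial_x-\chi'\kappa\,\partial_\theta$ is complete and
preserves area, and its time $1$ map $\phi$ increases $x$ by at most $\delta$.
The positive real axis is invariant, and on it $x$ never increases, with
$\dot x=-A$ as long as $x\ge\delta$. So $\phi$ maps the ray
$[\sqrt{A/\pi},\infty)$, which misses $B^2(A)$, onto a ray $[z_*,\infty)$ with
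$\pi z_*^2\le\delta$. Hence $\phi(z)-z_*\notin[0,\infty)$ for $z\in B^2(A)$.
Let $(u,v)$ be the polar coordinates of $\phi(z)-z_*$. Then
$\sqrt u\le\sqrt{\pi|z|^2+\delta}+\sqrt\delta$, which gives the estimate when
$\delta$ is small.
\end{proof}

Applying $\sigma$ in each coordinate, with $A=\max a_i$ and $\eps$ small, we
get
\begin{equation}\label{traynor}
 E(a_1,\dots,a_n)\into\Delta(a_1,\dots,a_n)\times(0,1)^n
 \subset X(\Delta(a_1,\dots,a_n)).
\end{equation}
The next operation goes back to Blaschke in convex geometry.

\begin{definition}
Let $P\subset\R^n$ be bounded, open and convex. To \emph{shake} $P$ along the
$i$--th axis is to slide each chord of $P$ parallel to this axis along its own
line, until its lower endpoint lies on the hyperplane $x_i=0$.
\end{definition}

\begin{lemma}\label{shake}
If $P^\flat$ is obtained by shaking $P$, then $X(P^\flat)\into X(P)$.
\end{lemma}

\begin{proof}
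We may take $i=n$. Write $x=(x',x_n)$ and $\theta=(\theta',\theta_n)$. There
are continuous functions $g$, $L$ on the projection of $P$ to $\R^{n-1}$ such
that
\[
 P=\{g(x')<x_n<g(x')+L(x')\},\qquad P^\flat=\{0<x_n<L(x')\}.
\]
Given $\eps>0$, choose a smooth $\tilde g$ with $g<\tilde g<g+\eps$, and take
$\sigma$ from Lemma~\ref{planar} with $A>\sup L$. On the part of $X(P^\flat)$
where $x_n<L(x')-2\eps$, first replace $(x_n,\theta_n)$ by
$(u,v)=\sigma(\sqrt{x_n/\pi}\,e^{2\pi i\theta_n})$, and then apply the shear
\[
 (x',u;\ \theta',v)\longmapsto
 \bigl(x',\ u+\tilde g(x');\ \theta'-v\nabla\tilde g(x'),\ v\bigr).
\]
The shear is well defined and injective because $v\in(0,1)$. It is symplectic
because the two extra terms $\pm\, d\tilde g\wedge dv$ in the pullback cancel.
The image lies in $X(P)$ since $g<u+\tilde g<x_n+g+2\eps<g+L$. As $\eps\to0$
these parts exhaust $X(P^\flat)$.
\end{proof}

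\subsection{The construction}

Put $m=n-1\ge 1$. From now on we write points of $\R^n$ as
$(y,x)\in\R^m\times\R$, with dual angles $(\theta,\vartheta)\in T^m\times T^1$.
For $h\in(0,\infty)^m$, $w>0$ and $t\in\R^m$, let $S(h,w;t)$ be the open
simplex with vertices $0$, $we_n$ and $h_je_j+t_je_n$, $1\le j\le m$. Thus
\begin{equation}\label{S}
 S(h,w;t)=\{(y,x)\mid y\in\Delta(h),\ 0<x-g(y)<w\,\ell(y)\},
\end{equation}
where $\ell(y)=1-\sum y_j/h_j$ and $g(y)=\sum t_jy_j/h_j$. It is the image of
$\Delta(h_1,\dots,h_m,w)$ under a linear shear, which in general is not
integral.

\begin{proposition}\label{shear}
Let $(q_1,\dots,q_m)$ be $(3,1,\dots,1)$ or, if $n\ge3$, $(2,2,1,\dots,1)$.
Set $h_j=1/q_j$ and $w=q_1\cdots q_m$. Then $X(S(h,w;t))\into B^{2n}(1)$ for
every $t\in\R^m$.
\end{proposition}

Here is the idea. The ball is filled by a manifold $M$ with a Hamiltonian
$T^m$--action, whose reduced space at level $y$ is a punctured torus of area
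$w\ell(y)$. The reduced space of $X(S(h,w;t))$ at level $y$ is an annulus of
the same area. A family of area preserving embeddings of the annuli lifts to
the total spaces if it preserves the actions of the core circles. On a torus
this can always be arranged, since sliding an annulus around the handle changes
the action by any amount we like.

To define $M$, consider the following polynomials $Q_j$ of degree $q_j$ on
$\C^n$, in the two cases respectively:
\begin{itemize}
\item[(i)] $Q_1=z_1^3+z_2^3-1$, and $Q_j=z_{j+1}$ for $2\le j\le m$;
\item[(ii)] $Q_1=z_1^2+z_2^2-1$, $Q_2=z_1^2+z_3^2-2$, and $Q_j=z_{j+1}$ for
$3\le j\le m$.
\end{itemize}
Their homogenizations cut out transversally a plane cubic, respectively an
intersection of two quadrics in $\CP^3$. Each is a connected curve of genus $1$
and degree $w$. Let $\Sigma\subset\C^n$ be its affine part.

Normalize $d^c=\frac{i}{4\pi}(\bar\partial-\partial)$, so that
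$d^c\log|\zeta|^2=d\arg(\zeta)/2\pi$ on $\C^*$, and put
$\lambda=d^c\log(1+|z|^2)$. Then $d\lambda$ is the Fubini--Study form for which
lines have area $1$, and $z\mapsto z/\sqrt{\pi(1+|z|^2)}$ is a
symplectomorphism from $(\C^n,d\lambda)$ to $B^{2n}(1)$. The surface
$(\Sigma,d\lambda)$ is a torus with finitely many punctures and has area $w$.
Define
\[
 M=\Sigma\times\Delta(h)\times T^m,\qquad
 \beta=\ell(y)\,\lambda|_\Sigma+\sum_j y_j\,d\theta_j .
\]
The form $d\beta=\ell\,d\lambda+\sum dy_j\wedge(d\theta_j-q_j\lambda)$ is
symplectic, since $\ell>0$. Proposition~\ref{shear} is the composition of the
next two lemmas.

Both use Moser's argument \cite{Mo}: if $\omega_\tau=\omega+\tau\,d\alpha$ is
symplectic for $0\le\tau\le1$ and $V_\tau$ is defined by
$\iota_{V_\tau}\omega_\tau=-\alpha$, then the time $1$ map of $V_\tau$ pulls
$\omega+d\alpha$ back to $\omega$ wherever it is defined.

\begin{lemma}\label{model}
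$(M,d\beta)\into B^{2n}(1)$.
\end{lemma}

\begin{proof}
Let $q=q_1$, which is divisible by every $q_j$. For $R\ge0$ set
\[
 N_R=(1+|z|^2)^q+\sum_{j=1}^m|RQ_j|^{2q/q_j},\qquad
 \lambda_R=\frac1q\,d^c\log N_R .
\]

First we check that $(\C^n,d\lambda_R)$ is symplectomorphic to $B^{2n}(1)$.
After homogenizing, $N_R$ is a sum of squared moduli of forms of degree $q$,
and these include nonzero multiples of all monomials. The forms therefore
define a projective embedding of $\CP^n$, so $d\lambda_R$ extends to a
K\"ahler form on $\CP^n$. The $1$--form
$\alpha=\lambda_R-\lambda=\frac1q d^c\log(N_R/N_0)$ also extends smoothly.
Convex combinations of K\"ahler forms are K\"ahler, so Moser's argument applies
on $\CP^n$. All the data are invariant under $z\mapsto e^{2\pi i/q}z$. The
Moser isotopy thus preserves each component of the fixed set of this map, and
in particular the hyperplane at infinity. It restricts to a symplectomorphism
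$(\C^n,d\lambda)\to(\C^n,d\lambda_R)$.

Next we show that $\lambda_R$ approaches $\beta$ near $\Sigma$ as $R\to\infty$.
Fix open sets $U\Subset U'\Subset M$, and an open $\Sigma'\Subset\Sigma$
containing the projection of $\overline{U'}$. The map $Q=(Q_1,\dots,Q_m)$ is a
submersion along $\Sigma$. So for small $\delta$ there is a smooth open
embedding
\[
 F\colon\Sigma'\times\{\zeta\in\C^m\mid|\zeta|<\delta\}\to\C^n,\qquad
 F(p,0)=p,\quad Q(F(p,\zeta))=\zeta,
\]
namely the inverse of $(r,Q)$, where $r$ is the projection of a tubular
neighborhood of $\Sigma$. The formulas
\[
 |\zeta_j|^{2q/q_j}=(1+|p|^2)^q\,\frac{q_jy_j}{\ell(y)},\qquad
 \arg\zeta_j=2\pi\theta_j
\]
define a diffeomorphism $(p,y,\theta)\mapsto(p,\zeta)$ from $M$ to
$\Sigma\times(\C^*)^m$. For large $R$ we get an embedding
$F_R\colon U'\to\C^n$, $F_R(p,y,\theta)=F(p,\zeta/R)$.

Let $s_0,s_1,\dots,s_m$ be the summands of $N_R$, each divided by $N_R$. Where
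no $Q_j$ vanishes,
\[
 \lambda_R=s_0\,\lambda+\sum_j\frac{s_j}{q_j}\,d^c\log|Q_j|^2 .
\]
Now $RQ_j\circ F_R=\zeta_j$, so $F_R^*\,d^c\log|Q_j|^2=d\theta_j$. As
$R\to\infty$ the maps $F_R$ converge to the projection $(p,y,\theta)\mapsto p$,
uniformly on $U'$ with all derivatives. Since $1+\sum q_jy_j/\ell=1/\ell$, it
follows that $s_0\circ F_R\to\ell$ and $s_j\circ F_R\to q_jy_j$. Hence
$F_R^*\lambda_R\to\beta$ in the same sense.

Apply Moser's argument on $U'$ with $\omega=d\beta$ and
$\alpha=F_R^*\lambda_R-\beta$. For large $R$ the forms $\omega_\tau$ are
symplectic, and $V_\tau$ is so small that trajectories starting in $U$ stay in
$U'$ up to time $1$. The time $1$ map followed by $F_R$ embeds $(U,d\beta)$
symplectically in $(\C^n,d\lambda_R)\cong B^{2n}(1)$.
\end{proof}

\begin{lemma}\label{slide}
$X(S(h,w;t))\into(M,d\beta)$ for every $t\in\R^m$.
\end{lemma}

\begin{proof}
It is enough to embed $X(S(h,w';t))$ for each $0<w'<w$. Choose an orientation
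preserving embedding of the annulus $[0,w']\times T^1$, with coordinates
$(s,\vartheta)$, around a nonseparating simple loop in $\Sigma$. As $w'<w$, the
form $ds\wedge d\vartheta$ extends to an area form on $\Sigma$ which has total
area $w$ and equals $d\lambda$ near the punctures. Its difference from
$d\lambda$ has a compactly supported primitive. By Moser's argument our
embedding is thus isotopic to an embedding $\psi$ with
$\psi^*d\lambda=ds\wedge d\vartheta$.

Some loop in $\Sigma$ crosses the core of the annulus transversally exactly
once. Its Thom form, with the appropriate sign, is a compactly supported closed
$1$--form $\eta$ with integral $1$ over the core. Let $\phi_c$, $c\in\R$, be
the flow of the vector field $V$ given by $\iota_Vd\lambda=\eta$. It preserves
$d\lambda$. Put $\psi_c=\phi_c\circ\psi$ and
\[
 I(s,c)=\int_{\{s\}\times T^1}\psi_c^*\lambda .
\]
Stokes' theorem gives $\partial_sI=1$, and Cartan's formula gives
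$\partial_cI=\int_{\{s\}\times T^1}\psi_c^*\eta=1$. After shifting the
parameter $c$ we have $I(s,c)=s+c$.

With $g$ and $\ell$ as in \eqref{S}, define
$\Psi\colon S(h,w';t)\times T^1\to\Sigma$ by
\[
 \Psi(y,x,\vartheta)=\psi_c(s,\vartheta),\qquad
 s=\frac{x-g(y)}{\ell(y)},\quad c=\frac{g(y)}{\ell(y)} .
\]
Consider $\ell\,\Psi^*\lambda-x\,d\vartheta$ on an annulus $y=\text{const}$. It
is closed because $\ell\,ds=dx$ there, and its period is $\ell\cdot(s+c)-x=0$.
So it is exact. Its primitive $G$, normalized to vanish at
$(s,\vartheta)=(w'/2,0)$, depends smoothly on $y$. On all of
$S(h,w';t)\times T^1$ we therefore have
\[
 \ell\,\Psi^*\lambda=x\,d\vartheta+dG+\sum_jK_j\,dy_j
\]
for some smooth functions $K_j(y,x,\vartheta)$. Define
\[
 \Phi\colon X(S(h,w';t))\to M,\qquad
 \Phi(y,x;\theta,\vartheta)=
 \bigl(\Psi(y,x,\vartheta),\ y,\ \theta+K(y,x,\vartheta)\bigr).
\]
This map is injective, since $\Psi$ is injective for each fixed $y$. Finally
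\[
 \Phi^*\beta=x\,d\vartheta+\sum_jy_j\,d\theta_j
 +d\Bigl(G+\sum_jy_jK_j\Bigr),
\]
so $\Phi$ is a symplectic embedding.
\end{proof}

\begin{remark}
The handle is essential. Lemma~\ref{model} holds equally for a conic in
$\C^2$. If Lemma~\ref{slide} did too, the next section would show that $E(1,b)$
fully fills a ball for all $b\ge4$, and this is false for $b=5$ by \cite{MS}.
\end{remark}

\section{Volume filling ellipsoids}\label{sec3}

We first determine which ellipsoids are obtained by shaking the simplices
$S(h,w;t)$. The answer is then used twice, once with the shears of
Proposition~\ref{shear} and once with an integral shear.

\subsection{Ellipsoids in sheared simplices}

In the following lemma $h$ and $w$ are arbitrary.

\begin{lemma}\label{simplex}
Suppose that $0<a_j\le h_j$ for $1\le j\le m$ and that
$a_1\cdots a_n=h_1\cdots h_m\,w$. Put $w_j=w\prod_{i\le j}(h_i/a_i)$. If
$t\in\R^m$ satisfies $t_j=w_j$ for every $j$ with $a_j<h_j$, then
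\[
 E(a_1,\dots,a_n)\into X(S(h,w;t)).
\]
\end{lemma}

\begin{proof}
We claim that shaking any simplex $S(h,w;t)$ with $t_j>w$ along the
$y_j$--axis gives a simplex of the same type, with
\begin{equation}\label{move}
 (h_j,\ w,\ t_j)\quad\text{replaced by}\quad(h_jw/t_j,\ t_j,\ w)
\end{equation}
and all other data unchanged. Let $D$ be the open triangle in the
$(y_j,x)$--plane with vertices $(0,0)$, $(0,w)$, $(h_j,t_j)$. The length of its
chord at height $x$ is $0$ at $x=0$, is $h_jw/t_j$ at $x=w$, is $0$ at $x=t_j$,
and is linear in between. So shaking $D$ gives the triangle with vertices
$(0,0)$, $(0,t_j)$, $(h_jw/t_j,w)$. If we fix the $y_i$ with $i\ne j$, then by
\eqref{S} the slice of $S(h,w;t)$ is $D$, scaled by $1-\sum_{i\ne j}y_i/h_i$
and translated by $\sum_{i\ne j}t_iy_i/h_i$ in the $x$--direction. Shaking
commutes with this scaling and this translation, and neither depends on $h_j$,
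$w$ or $t_j$. The claim follows.

Now go through $j=1,\dots,m$, shaking along the $y_j$--axis if $a_j<h_j$ and
doing nothing if $a_j=h_j$. Suppose inductively that before step $j$ the edge
on the $x$--axis has length $w_{j-1}$, where $w_0=w$. If $a_j<h_j$ then
$t_j=w_j>w_{j-1}$, and by \eqref{move} this length becomes $w_j$ while $h_j$
becomes $h_jw_{j-1}/w_j=a_j$. If $a_j=h_j$ the same holds trivially. Since
$w_m=a_n$, we end with $S((a_1,\dots,a_m),a_n;t')$ for some $t'$. A last shake
along the $x$--axis turns this into $\Delta(a_1,\dots,a_n)$. We conclude by
\eqref{traynor} and Lemma~\ref{shake}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
The hypotheses say that $a_j\le h_j$ for $j\le m$, with $h$ one of the two
vectors in Proposition~\ref{shear}, and that
$a_1\cdots a_n=1=h_1\cdots h_m\,w$. Taking $t_j=w_j$ in Lemma~\ref{simplex}, we
obtain
\[
 E(a_1,\dots,a_n)\into X(S(h,w;t))\into B^{2n}(1).\qedhere
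\]
\end{proof}

\begin{lemma}\label{integer}
If $k$ is a positive integer and $ka\le b$, then
$E(a,b,c)\into E(ka,b/k,c)$ for every $c>0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{simplex} to $E(a,c,b)$ with $h=(b/k,c)$ and $w=ka$. Here
$w_1=b$ and $a_2=h_2$, so we may take $t=(b,0)$. Then $S(h,w;t)$ is the image
of $\Delta(b/k,c,ka)$ under the integral shear $x\mapsto x+ky_1$. Hence
\[
 E(a,c,b)\into X(S(h,w;t))\cong X(\Delta(b/k,c,ka))\subset E(b/k,c,ka),
\]
and it remains to permute the coordinates.
\end{proof}

\subsection{Proof of Theorem~\ref{fullfill}}

After rescaling, we must show that $E(a_1,a_2,a_3)\into B^6(1)$ when
\[
 a_1\le a_2\le a_3,\qquad a_1a_2a_3=1,\qquad a_3\ge48a_1 .
\]
These conditions give $48a_1^2a_2\le1$ and $a_1a_2^2\le1$. Let
$k=\lceil a_2\rceil$, so that $k-1<a_2\le k$. Then $ka_1\le\frac13$, because
\begin{align*}
 a_1^3&\le\frac1{48}<\frac1{27} &&\text{if } k=1,\\
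 (ka_1)^2&\le\frac{k^2}{48(k-1)}\le\frac19 &&\text{if } 2\le k\le4,\\
 ka_1&\le\frac{k}{(k-1)^2}\le\frac5{16} &&\text{if } k\ge5.
\end{align*}
Also $ka_1\le a_2$. For $k=1$ this is an assumption, and for $k\ge2$ it holds
because $a_2>1$. Since $a_2/k\le1$, Lemma~\ref{integer} and
Proposition~\ref{main}(i) give
\[
 E(a_1,a_2,a_3)\into E(ka_1,\ a_2/k,\ a_3)\into B^6(1).
\]
This proves the theorem.\qed

\section{Packing stability}\label{sec4}

The passage from an ellipsoid to equal balls is \cite[Lemma~4.1]{BH1}. We
reprove it from \eqref{traynor}, by the method used in \cite{BH2}.

\begin{proof}[Proof of Theorem~\ref{pack}]
If $b\ge2^n$ then $b^{-1/n}\le\frac12$. So Proposition~\ref{main}(ii) applies
to $E(1,\dots,1,b)$ once all axes are multiplied by $b^{-1/n}$, and this is the
first assertion.

By \eqref{traynor} we have $B^{2n}(1)\into\Delta(1,\dots,1)\times(0,1)^n$. The
$k$ maps
\[
 (y,x;\theta,\vartheta)\mapsto\bigl(y,kx;\theta,(\vartheta+i)/k\bigr),
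 \qquad i=0,\dots,k-1,
\]
embed this product symplectically in $X(\Delta(1,\dots,1,k))$ with disjoint
images. For $k\ge2^n$ we conclude that
\[
 \textstyle\bigsqcup_kB^{2n}(1)\into E(1,\dots,1,k)\into B^{2n}(k^{1/n}).
 \qedhere
\]
\end{proof}

Since the complement of a hyperplane in $\CP^n$ is a ball, $\CP^n$ too is fully
filled by $k$ equal balls whenever $n\ge3$ and $k\ge2^n$. For $n=2$ the same
argument with Proposition~\ref{main}(i) recovers Biran's full packings by
$k\ge9$ balls \cite{Bi1}.

\begin{remark}[Sharpness of the bounds]
The bound $2^n$ in Theorem~\ref{pack} cannot be lowered, because Gromov's two
ball theorem \cite{Gr} forbids two disjoint balls of capacity $1$ in
$B^{2n}(c)$ when $c<2$. Together with the values for $b\le8$ found in
\cite[Section~2.3]{BH1}, Theorem~\ref{pack} shows that
$\inf\{c\mid E(1,1,b)\into B^6(c)\}$ equals $b$ on $[1,2]$, equals $2$ on
$[2,8]$, and equals $b^{1/3}$ on $[8,\infty)$. In particular the best constant
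in Theorem~\ref{fullfill} lies between $8$ and $48$. We have not determined it.
\end{remark}

\end{document}
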